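\documentclass[aps,10pt,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}

\begin{document}
\title{Uniform Equilibration of Out of Time Order Correlations in the Extended Phase of the Aubry-Andr\'e model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the density out of time ordered correlator (OTOC) relaxes in the extended phase of the Aubry-Andr\'e model. For every Diophantine frequency, every subcritical potential strength and every many-body state, we prove that the OTOC is at most a constant times $4^{\log^* t}\,t^{-2/3}$ at all pairs of sites simultaneously. Here $\log^*$ is the iterated logarithm. In thermal states the largest OTOC is at least a constant times $t^{-2/3}$ at every late time, so the exponent is exact. The underlying dispersive estimate was previously known only for perturbatively weak potentials, and with a much larger correction factor. The upper bound holds for any quadratic chain that is reflectionless and has rapidly shrinking, well separated spectral gaps. We also obtain an equilibration bound for finite chains that needs no numerical input.
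\end{abstract}
\maketitle

\section{Introduction}

Out of time ordered correlators (OTOCs) measure how a local operator spreads under time evolution. They came to prominence through the bound on chaos~\cite{MSS} and are now a standard probe of information propagation on lattices. For local observables $\hat A$ and $\hat B$ the OTOC is
\begin{equation}\label{eq:otoc}
C(t)=\langle[\hat A(t),\hat B]^\dagger[\hat A(t),\hat B]\rangle .
\end{equation}
In a clean free fermion chain the density OTOC is given by Bessel functions~\cite{LM}. It is negligible until the wavefront arrives~\cite{XS,KHN}, has height of order $t^{-2/3}$ at the front, and afterwards falls as $1/t$ at fixed sites. These results rest on translation invariance. The Aubry-Andr\'e (AA) model~\cite{AA} breaks that symmetry but keeps an extended phase, with absolutely continuous spectrum for potential strengths $\lambda<1$~\cite{Avila}.

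Riddell and S{\o}rensen~\cite{RS} studied the equilibration of OTOCs in this model. They worked with $|a_{m,n}(t)|^2$, the squared single-particle amplitude between two sites. Following Ref.~\cite{GP}, they bounded its time-averaged squared distance from equilibrium by a function that measures the clustering of energy differences. That this function is small in the extended phase was checked numerically. Their bound therefore gives no proven rate and does not control individual times.

Two rigorous results come closest to filling this gap. Wang and Zhou~\cite{WZ} recently proved the sharp decay $|a_{n,n}(t)|\lesssim t^{-1/2}$ of the return amplitude throughout the subcritical Diophantine regime. This concerns a fixed site and does not follow the operator as it spreads. Bambusi and Zhao~\cite{BZ} proved a bound uniform in both sites,
\begin{equation}\label{eq:BZ}
\sup_{m,n}|a_{m,n}(t)|\le t^{-1/3}\,e^{O((\log\log t)^2)},
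\end{equation}
but only for potentials below a small KAM threshold. Beyond this, the uniform rate $t^{-1/3}$ is known for periodic chains~\cite{DFY}, and $t^{-1/3+\epsilon}$ for a class of limit-periodic chains~\cite{BDFY}. To our knowledge no pointwise rate that is uniform in the sites was known for the whole extended phase of the AA model.

We prove such a rate for all $\lambda<1$, replace the correction in Eq.~(\ref{eq:BZ}) by $2^{\log^*t}$, and prove a matching power-law lower bound. The number $\log^*t$ counts how often the natural logarithm must be applied to $t$ to reach a value at most one. It is at most $4$ for $t\le10^{10^6}$.

The proof borrows several tools. Products over spectral gaps go back to Craig~\cite{Craig} and are central to Ref.~\cite{WZ}, which also uses finite-gap approximation. Convexity of the density of states on a band is due to Ref.~\cite{BDT}, and was combined with van der Corput's lemma in Refs.~\cite{DFY,BDFY}. Our formula for the Green's function is a version of the classical finite-gap one~\cite{Teschl,SY}. The new steps are bounds on its amplitude that do not deteriorate with distance or with the number of gaps, and a count of the caustics created by the gaps.

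Section~\ref{sec:model} defines the model and lists the spectral properties we use. Section~\ref{sec:real} states the result and then treats early times (\ref{sec:early}), the late time upper bound (\ref{sec:late}), the lower bound (\ref{sec:peak}) and finite chains (\ref{sec:finite}). Auxiliary statements are proved in the appendices.

\section{The model and OTOCs}\label{sec:model}

The Hamiltonian is
\begin{equation}
\hat H=\sum_{i,j}M_{i,j}\hat f_i^\dagger\hat f_j,\qquad M_{j,j\pm1}=-\tfrac12,\qquad M_{j,j}=\lambda\cos(2\pi\sigma j+\phi),
\end{equation}
with $0\le\lambda<1$ and arbitrary $\phi$. The chain is infinite until Sec.~\ref{sec:finite}. The frequency is Diophantine, meaning $\dist(k\sigma,\mathbb Z)\ge c|k|^{-s}$ for some $c,s>0$ and all integers $k\neq0$. This includes the inverse golden ratio.

Let $C_{m,n}(t)$ be Eq.~(\ref{eq:otoc}) with $\hat A=2\hat f_m^\dagger\hat f_m-1$ and $\hat B=2\hat f_n^\dagger\hat f_n-1$, and let $a_{m,n}(t)=\langle m|e^{itM}|n\rangle$. Since $M$ is real and symmetric, $|a_{m,n}(t)|$ is even in $t$ and symmetric in $m,n$. Appendix~\ref{app:otoc} shows that in every state
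\begin{equation}\label{eq:identity}
C_{m,n}(t)=16\,|a_{m,n}(t)|^2\big(1-|a_{m,n}(t)|^2\big)\langle\hat\Pi\rangle ,
\end{equation}
where $\hat\Pi$ is a projector depending on $m,n,t$. In the thermal state at inverse temperature $\beta\ge0$ one has $\langle\hat\Pi\rangle\ge(1+e^{2\beta})^{-1}$. It therefore suffices to study $a_{m,n}$.

We allow $M$ to be any bounded real symmetric tridiagonal matrix with nonzero hopping. By a sign gauge and an affine change of energy, we take the hopping positive and the spectrum $\Sigma$ to have minimum $-1$ and maximum $1$. The gaps are $\Gamma_j=(E_j^-,E_j^+)$, with lengths $\gamma_j$, numbered by a subset of the positive integers. Absent indices are omitted from sums and products over gaps. We set
\[
\Gamma_0=\mathbb R\setminus[-1,1],\quad \gamma_0=1,\quad d_j(E)=\dist(E,\Gamma_j),\quad G_{m,n}(z)=\langle m|(M-z)^{-1}|n\rangle .
\]
The following properties involve constants $0<b\le1$, $\tau\ge1$, $D\ge2$, and the lengths $\Delta_j=j^{-\tau}/D$.
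\begin{itemize}
\item[(A1)] $M$ is reflectionless: $\Re\, G_{n,n}(E+i0)=0$ for all $n$ and almost every $E\in\Sigma$.
\item[(A2)] $\gamma_j\le De^{-j^b}$.
\item[(A3)] $\dist(\Gamma_i,\Gamma_j)\ge2\Delta_j$ for $0\le i<j$.
\item[(A4)] $\Gamma_{2j}=-\Gamma_{2j-1}$ and $d_j(0)\ge2\Delta_j$ for $j\ge1$.
\end{itemize}

The AA model has all four, with constants depending only on $\lambda$ and $\sigma$. Its Lyapunov exponent vanishes on $\Sigma$~\cite{BJ}. By Kotani theory~\cite{Simon}, $\Sigma$ is then an essential support of the absolutely continuous spectrum for almost every $\phi$. Right limits of such an operator are reflectionless on $\Sigma$~\cite{Remling}, and every phase arises as a right limit. This gives (A1).

In each gap the integrated density of states $\mathcal N$ equals $k\sigma$ modulo one, for an integer label $k$~\cite{JM}. We number the gaps in the order $k=1,-1,2,-2,\dots$. Their lengths are $O(\lambda^{|k|/2})$ by Theorem 1.1 of Ref.~\cite{LYZZ}, which gives (A2). The function $\mathcal N$ is $\frac12$-H\"older continuous~\cite{AJ}, so gaps with labels $k\ne k'$ are at distance at least $c\,\dist((k-k')\sigma,\mathbb Z)^2$. This gives (A3), with label $0$ for $\Gamma_0$. Finally $\mathcal N(-E)=1-\mathcal N(E)$, so reflection exchanges the labels $\pm k$ and $\mathcal N(0)=\frac12$. H\"older continuity and $\dist(k\sigma-\frac12,\mathbb Z)\ge\frac12\dist(2k\sigma,\mathbb Z)$ then give (A4).

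The same reasoning gives (A1)--(A3), with $b<1/d$, for sufficiently small analytic potentials with a Diophantine vector of $d$ frequencies~\cite{Eliasson,HA,LYZZ}. That is the setting of Eq.~(\ref{eq:BZ}).

\section{Real space OTOCs}\label{sec:real}

\begin{theorem}\label{thm}
Assume (A1)--(A3). There are constants $t_0,c_1,c_2>0$, depending only on $b,\tau,D$, such that for $t\ge t_0$
\begin{equation}\label{eq:upper}
\sup_{m,n}|a_{m,n}(t)|\le c_2\,2^{\log^*t}\,t^{-1/3}.
\end{equation}
If (A4) also holds, then for every $n$ and every $t\ge t_0$
\begin{equation}\label{eq:lower}
\sup_m|a_{m,n}(t)|\ge c_1\,t^{-1/3}.
\end{equation}
\end{theorem}

With Eq.~(\ref{eq:identity}) this yields our main result. In the AA model, for all $\lambda<1$, all $\phi$, all $n$ and all sufficiently late times,
\begin{equation}\label{eq:main}
c_\beta\,t^{-2/3}\le\sup_mC_{m,n}(t)\le c'\,4^{\log^*t}\,t^{-2/3}.
\end{equation}
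The upper bound holds in every state, including all quenches, and $c'$ depends only on $\lambda,\sigma$. The lower bound holds in thermal states, and $c_\beta>0$ depends also on $\beta$.

In the proof, the constants implied by $\lesssim$ and $O(\cdot)$ depend only on $b,\tau,D$. The time $t$ is large, and $o(1)$ refers to $t\to\infty$, uniformly in all other data.

\subsection{Early time}\label{sec:early}

The element $\langle m|M^p|n\rangle$ vanishes for $p<|m-n|$, and $\|M\|=1$. Using $|t|^p/p!\le(e|t|/p)^p$ in the exponential series gives
\begin{equation}\label{eq:cone}
|a_{m,n}(t)|\lesssim(e/3)^{|m-n|}\qquad\text{for }|m-n|\ge3|t|.
\end{equation}
For the upper bound we may thus assume $0\le x=m-n\le3t$. It also follows that $\sum_m|a_{m,n}(t)|\lesssim1+|t|$ at all times.

\subsection{Late time}\label{sec:late}

We write the amplitude as an oscillatory integral and keep only the gaps that matter at time $t$. Each remaining band has one inflection point of the phase, a caustic, which can contribute up to order $t^{-1/3}$. The number of bands grows with $t$, so the task is to show that very few caustics are this strong.

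\subsubsection{Products over gaps}

Define
\[
X_j(E)=1+\frac{\gamma_j}{d_j(E)},\qquad P_K=\prod_{0\le j\le K}X_j,\qquad \Sigma_K=[-1,1]\setminus\bigcup_{1\le j\le K}\Gamma_j .
\]
Let $Q_0=1$ and $Q_j=\prod_{i=0}^\infty(1+De^{-i^b}/\Delta_j)$ for $j\ge1$. This sequence increases, and $Q_j\ge\Delta_j^{-1}\ge j$. Only $O((\log2j)^{1/b})$ factors have $e^{i^b/2}\le D/\Delta_j$, and the others have bounded product. Hence
\begin{equation}\label{eq:Q}
\log Q_j\lesssim(\log2j)^{1+1/b}.
\end{equation}
In particular $\sum_jQ_j^p\gamma_j^\eta\lesssim1$ for any fixed $p,\eta>0$, which we use without comment.

For $j\ge1$ surround $\Gamma_j$ by the zone $U_j=\{d_j<\rho_j\}$, where $\rho_j=c_0\gamma_j^{3/4}$. The constant $c_0$ is chosen so that $2\rho_j\le\Delta_j$ for all $j$. Two facts are immediate.
\begin{itemize}
\item[(G1)] If $d_j(E)\le\Delta_j$, then $d_i(E)\ge\Delta_j$ for all $i<j$ by (A3), and so $\prod_{i<j}X_i(E)\le Q_j$.
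\item[(G2)] If $E\notin U_i$, then $\gamma_i/d_i(E)\lesssim\gamma_i^{1/4}$. The product of $X_i(E)$ over any set of such $i$ is $\lesssim1$.
\end{itemize}
Let $j$ be the largest index in $[1,K]$ with $E\in U_j$, or $j=0$ if there is none. Then $P_K(E)\lesssim Q_jX_j(E)$. Integrating, we find, uniformly in $K$,
\begin{equation}\label{eq:Lp}
\int_{\Sigma_K}P_K^{3/4}\,dE\lesssim1+\sum_{j\ge1}Q_j\gamma_j^{3/4}\lesssim1 .
\end{equation}

\subsubsection{Reduction to oscillatory integrals}

The next three lemmas are proved in Appendices~\ref{app:approx}--\ref{app:green}.

\begin{lemma}\label{lem:approx}
There are reflectionless matrices $M^{(N)}$, with purely absolutely continuous spectrum $\Sigma_N$, whose entries converge to those of $M$ as $N\to\infty$.
\end{lemma}

For even $N$ these inherit (A1)--(A4) with the same constants. They converge strongly, so each $a_{m,n}(t)$ converges. By Eq.~(\ref{eq:cone}) only the finitely many $m$ with $|m-n|<3t$ matter in Eq.~(\ref{eq:lower}). It is therefore enough to prove Theorem~\ref{thm} when there are finitely many gaps, with constants independent of their number. We assume this from now on.

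Let $\cL(z)$ be the potential-theoretic Green's function of the complement of $\Sigma$ with pole at infinity. Let $\omega_\mu$ be the harmonic measure on $\Sigma$ seen from a point $\mu$ in a gap. It is a probability measure without atoms.

\begin{lemma}\label{lem:pot}
Let $s\in\Gamma_j$ with $j\ge0$, and let $u=\dist(s,\Sigma)$. Then $\cL(s)\lesssim Q_j\sqrt{\gamma_ju}$. If $|s|\le2$, then also $\cL(s)\gtrsim\sqrt{\gamma_ju}$. For $\mu\in\Gamma_j$ with $j\ge1$, and $0<\rho\le2$,
\begin{equation}\label{eq:tail}
\omega_\mu(\{E:|E-\mu|\ge\rho\})\lesssim Q_j\gamma_j/\rho .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:green}
Let $x=m-n\ge0$. There are $\theta\in\mathbb R$, points $\mu_j,\mu_j'\in\overline{\Gamma_j}$ and signs $s_j,s_j'\in\{0,\pm1\}$ such that, in the interior of $\Sigma$,
\begin{equation}\label{eq:green}
G_{m,n}(E+i0)=e^{i\theta}e^{ixk(E)}\prod_{j\ge0}F_j(E).
\end{equation}
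Here $F_0=(1-E^2)^{-1/2}$ and
\begin{align*}
k(E)&=\frac1\pi\int_{\mathbb R}\Big(\frac1{s-E}-\frac{s}{1+s^2}\Big)\cL(s)\,ds,\\
F_j(E)&=\left|\frac{(E-\mu_j)(E-\mu_j')}{(E-E_j^-)(E-E_j^+)}\right|^{1/2}\exp\Big(\frac i2\big[s_jh_{\mu_j}(E)+s_j'h_{\mu_j'}(E)\big]\Big),\\
h_\mu(E)&=\pi\,\omega_\mu((-\infty,E])-\pi\,\mathbf 1_{E>\mu}.
\end{align*}
If $\mu_j$ or $\mu_j'$ is an endpoint of the gap, its sign is zero and its term is absent.
\end{lemma}

For all $E\in(-1,1)$ outside $\overline{\Gamma_j}$ the formula for $F_j$ gives
\begin{equation}\label{eq:F}
X_j^{-1}\le|F_j|^2\le X_j,\qquad |(\log|F_j|)'|,\ |(\log X_j)'|\le\frac{\gamma_j}{d_j(d_j+\gamma_j)} ,
\end{equation}
where the lower bound is for $j\ge1$ and $|F_0|\ge1$. On an interval $I$ that avoids $\Gamma_j$, the variation of $\arg F_j$ is at most $\frac\pi2[\omega_{\mu_j}(I)+\omega_{\mu_j'}(I)]\le\pi$.

Now let $K$ be the least even integer with $K^b\ge15\log t$. By Eq.~(\ref{eq:Q}),
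\begin{equation}
K,\ \Delta_K^{-1},\ Q_K=t^{o(1)},\qquad \sum_{j>K}Q_j\gamma_j^{1/4}\lesssim t^{-3}.
\end{equation}
We retain only the gaps with $j\le K$, by setting
\[
\cA=\prod_{0\le j\le K}F_j,\qquad k_K(E)=k(E)-\frac1\pi\sum_{j>K}\int_{\Gamma_j}\frac{\cL(s)}{s-E}\,ds .
\]
Both functions are defined in the interior of $\Sigma_K$.

Let $Z=\bigcup_{j>K}U_j$, so that $|Z|\lesssim t^{-3}$ and $\Sigma\setminus Z=\Sigma_K\setminus Z$. Outside $Z$, Lemma~\ref{lem:pot} gives $|k-k_K|\lesssim t^{-3}$, and $|\log F_j|\lesssim Q_j\gamma_j^{1/4}$ for $j>K$. Inside $Z$, H\"older's inequality and Eq.~(\ref{eq:Lp}) show that both the full and the truncated amplitude have integral $\lesssim|Z|^{1/3}\lesssim t^{-1}$.

For a fixed smooth real function $\chi$, the spectral theorem expresses $\langle m|\chi(M)e^{-itM}|n\rangle$ as $\pi^{-1}\int_\Sigma\chi\, e^{-itE}\,\Im\, G_{m,n}(E+i0)\,dE$. Therefore, for $0\le x\le t^2$,
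\begin{equation}\label{eq:osc}
\langle m|\chi(M)e^{-itM}|n\rangle=\frac{e^{i\theta}I_+-e^{-i\theta}\overline{I_-}}{2\pi i}+O(t^{-1}),\qquad
I_\pm=\int_{\Sigma_K}e^{i\Phi_\pm}\chi\cA\,dE,
\end{equation}
with $\Phi_\pm(E)=xk_K(E)\mp tE$. For the upper bound we take $\chi=1$.

The phase is governed by the inverse velocity
\[
\kappa=k_K'=\sum_{0\le j\le K}\kappa_j,\qquad \kappa_j(E)=\frac1\pi\int_{\Gamma_j}\frac{\cL(s)}{(s-E)^2}\,ds .
\]
Every $\kappa_j$ is positive and convex. We insert Lemma~\ref{lem:pot}. For the lower bound we keep only the points of $\Gamma_j$ within $\frac12\min(d_j,\gamma_j)$ of its edge nearest to $E$. This gives
\begin{equation}\label{eq:kappa}
\kappa_j\lesssim Q_j(\gamma_j/d_j)^{1/2},\qquad \kappa_j''\gtrsim\gamma_j^{1/2}\min(d_j,\gamma_j)^{3/2}d_j^{-4}.
\end{equation}
In particular $\kappa''\ge\kappa_0''\gtrsim1$, and likewise $\kappa\gtrsim1$. Comparing with Eq.~(\ref{eq:F}),
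\begin{equation}\label{eq:logder}
|(\log|F_j|)'|,\ |(\log X_j)'|\lesssim\sqrt{\kappa_j''}.
\end{equation}

Write $\|f\|_I$ for the supremum of $|f|$ plus the total variation of $f$ on an interval $I$. Van der Corput's lemma~\cite{Stein} states that $|\int_Ie^{i\Phi}f|\lesssim\|f\|_I(\inf_I|\Phi^{(p)}|)^{-1/p}$ for $p=2,3$. It also holds for $p=1$ when $\Phi'$ is convex, since $\Phi'$ then has at most two monotone pieces.

Let $I$ lie in one band of $\Sigma_K$. By convexity it splits into at most three intervals, according to whether $x\kappa\le t/2$ or $x\kappa>t/2$. In the first case $|\Phi_\pm'|\ge t/2$. In the second $|\Phi_\pm^{(p)}|\ge t|\kappa^{(p-1)}|/(2\kappa)$. Thus for $p=2,3$,
\begin{equation}\label{eq:vdc}
\Big|\int_Ie^{i\Phi_\pm}f\,dE\Big|\lesssim\|f\|_I\Big[t^{-1}+\Big(t\inf_I\frac{|\kappa^{(p-1)}|}{\kappa}\Big)^{-1/p}\Big].
\end{equation}

\subsubsection{Away from the caustics}

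There are at most $K+1$ bands in $\Sigma_K$, each of length at least $2\Delta_K$. Consider the half of a band that adjoins $\Gamma_j$. There, every other retained gap has $d_i\ge\max(d_j,\Delta_K)$. We claim that
\begin{equation}\label{eq:half}
|\cA|^2\le Q_KX_j,\qquad \kappa\lesssim Q_K^2X_j^{1/2},\qquad X_j^{3/2}\lesssim|\kappa'|+\Delta_K^{-3}.
\end{equation}
The first two bounds follow from Eqs.~(\ref{eq:F}) and (\ref{eq:kappa}). The third is trivial if $d_j>\gamma_j$. Otherwise suppose that the gap lies to the right, and write $\kappa'$ as the integral of $2\cL(s)/[\pi(s-E)^3]$ over the retained gaps. All $s>E$ contribute positively, and $\Gamma_j$ alone gives $\gtrsim\gamma_j^{1/2}d_j^{-3/2}\gtrsim X_j^{3/2}$. All $s<E$ are at distance at least $\Delta_K$ and contribute $O(\Delta_K^{-3})$. This proves the claim, and shows that $\kappa'$ increases from $-\infty$ to $\infty$ across each band.

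Put $\varepsilon=t^{-1/6}$ and define the \emph{core} of a band $B$ as the interval
\begin{equation}\label{eq:core}
R_B=\{E\in B:|\kappa'(E)|\le\varepsilon\},\qquad\text{so that}\qquad \int_{R_B}\kappa''\,dE=2\varepsilon,\quad |R_B|\lesssim\varepsilon .
\end{equation}

We first estimate the part of a half-band outside the core. The region $d_j\le1/t$ contributes $\lesssim Q_K^{1/2}t^{-1/2}$. Cut the rest into $O(\log t)$ intervals $I$ on which $d_j$ changes by at most a factor two, and let $X=\max_IX_j\lesssim t$. Since $|I|\le d_i$ for every $i\le K$, the variations of $\log|\cA|$ and $\arg\cA$ are $O(K)$. Hence $\|\chi\cA\|_I\le t^{o(1)}X^{1/2}$.

As $|\kappa'|\ge\varepsilon$ on $I$, Eq.~(\ref{eq:half}) gives $|\kappa'|\gtrsim\varepsilon\Delta_K^3X^{3/2}$, and so $|\kappa'|/\kappa\ge t^{-o(1)}\varepsilon X$. Equation~(\ref{eq:vdc}) with $p=2$ bounds the integral over $I$ by
\[
t^{o(1)}X^{1/2}\big[t^{-1}+(t\varepsilon X)^{-1/2}\big]\le t^{-5/12+o(1)}.
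\]
Summing over all intervals and bands,
\begin{equation}\label{eq:outside}
I_\pm=\sum_B\int_{R_B}e^{i\Phi_\pm}\chi\cA\,dE+O(t^{-5/12+o(1)}).
\end{equation}

\subsubsection{Near the caustics}

Let $W_B=\min_{R_B}\kappa''\gtrsim1$. By Eqs.~(\ref{eq:logder}), (\ref{eq:core}) and the Cauchy-Schwarz inequality, each $\log|F_i|$ and each $\log X_i$ varies by $O(\varepsilon)$ on $R_B$. Therefore $\log|\cA|$ varies by $O(K\varepsilon)=o(1)$. Together with Eq.~(\ref{eq:half}) this gives the crude bound
\begin{equation}\label{eq:crude}
\|\chi\cA\|_{R_B}\le t^{o(1)}.
\end{equation}

For a sharper bound, let $j$ be the largest index in $[1,K]$ such that $R_B$ meets $U_j$, or $j=0$ if there is none. Equation~(\ref{eq:kappa}) implies
\begin{equation}\label{eq:curv}
\kappa''\gtrsim X_j^{5/2}/\gamma_j
\end{equation}
wherever $d_j\le2\rho_j$, and everywhere if $j=0$. Indeed, for $d_j\le\gamma_j$ it gives $\kappa''\gtrsim\gamma_j^{-2}X_j^{5/2}$. For $\gamma_j<d_j\le2\rho_j$ it gives $\kappa''\gtrsim\gamma_j^2/\rho_j^4\gtrsim1/\gamma_j$, while $X_j\le2$.

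If $j\ge1$, the whole core lies in $\{d_j<2\rho_j\}$. Otherwise it would cross the region $\rho_j\le d_j\le2\rho_j$, and then $2\varepsilon=\int_{R_B}\kappa''\gtrsim\rho_j/\gamma_j\gtrsim1$, which is false for large $t$. So (G1) applies on all of $R_B$ to the indices below $j$, and (G2) to those above $j$.

Let $X=\max_{R_B}X_j$, and recall that $X_j\ge X/2$ on the core. We obtain on $R_B$
\[
|\cA|^2\lesssim Q_jX,\qquad\kappa\lesssim Q_j^2X^{1/2},\qquad X^{5/2}\lesssim\gamma_jW_B .
\]
By Eq.~(\ref{eq:tail}) the variation of $\arg\cA$ is $\lesssim j+\sum_{i>j}Q_i\gamma_i/\rho_i\lesssim Q_j$. Thus $\|\cA\|_{R_B}\lesssim Q_j^{3/2}X^{1/2}$. Equation~(\ref{eq:vdc}) with $p=3$ now gives
\begin{align}
\Big|\int_{R_B}e^{i\Phi_\pm}\cA\,dE\Big|&\lesssim t^{-1+o(1)}+t^{-1/3}Q_j^{13/6}X^{2/3}W_B^{-1/3}\nonumber\\
&\lesssim t^{-1+o(1)}+t^{-1/3}\big(Q_j^{13/6}\gamma_j^{4/15}\big)W_B^{-1/15}
\lesssim t^{-1+o(1)}+t^{-1/3}W_B^{-1/15}.\label{eq:onecore}
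\end{align}

\subsubsection{Counting the caustics}

\begin{lemma}\label{lem:count}
For $w\ge2$, the number of bands with $W_B\le w$ is $\lesssim(\log w)^{1/b}\,2^{\log^*K}$.
\end{lemma}

\begin{proof}
In each such band mark a point of $R_B$ at which $\kappa''\le w$. Take two marked points $q<q'$, and let $j$ be the least index of a retained gap between them. Split $\kappa=\kappa_{\rm in}+\kappa_{\rm out}$, where $\kappa_{\rm in}$ collects the gaps between $q$ and $q'$. On $[q,q']$ the function $\kappa_{\rm out}$ is smooth, and $\kappa_{\rm out}''\ge\kappa_0''\gtrsim1$. Hence
\[
q'-q\lesssim\kappa_{\rm out}'(q')-\kappa_{\rm out}'(q)\le2\varepsilon+|\kappa_{\rm in}'(q)|+|\kappa_{\rm in}'(q')| .
\]
The integral of $\cL$ over the gaps in between is $\lesssim\sum_{i\ge j}Q_i\gamma_i^2\lesssim e^{-j^b}$. H\"older's inequality then gives $|\kappa_{\rm in}'|\lesssim e^{-j^b/4}(\kappa_{\rm in}'')^{3/4}$ at $q$ and at $q'$. Therefore
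\[
q'-q\lesssim\varepsilon+w^{3/4}e^{-j^b/4}.
\]
Any other retained gap $\Gamma_{j'}$ between the two points has $j'>j$, so $2\Delta_{j'}\le q'-q$ by (A3). Since $\varepsilon=o(\Delta_K)$, we conclude that $j'^{\,\tau}\gtrsim w^{-3/4}e^{j^b/4}$. Consequently there is $j_0\lesssim(\log w)^{1/b}$ such that
\begin{equation}\label{eq:tower}
j\ge j_0\quad\Longrightarrow\quad j'^{\,b/2}\ge\exp(j^{b/2}).
\end{equation}
Define the rank of $\Gamma_i$ as $\log^*(i^{b/2})$, an integer between $0$ and $\log^*K$. Equation~(\ref{eq:tower}) says that $\Gamma_{j'}$ has strictly larger rank than $\Gamma_j$.

The gaps with index below $j_0$ divide the marked points into at most $j_0$ groups. If a group has two or more points, split it at the gap of least index between its extreme points. Within each of the two parts, only gaps of strictly larger rank separate the points. Repeat this in each part. After at most $1+\log^*K$ rounds no retained gap is left within any part, so every part is a single point. Each group thus has at most $2^{1+\log^*K}$ points.
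\end{proof}

Sorting the bands dyadically by $W_B$ gives
\[
\sum_BW_B^{-1/15}\lesssim2^{\log^*K}\sum_{p\ge1}p^{1/b}2^{-p/15}\lesssim2^{\log^*t}.
\]
Inserting this and Eq.~(\ref{eq:onecore}) into Eqs.~(\ref{eq:outside}) and (\ref{eq:osc}) proves the upper bound, Eq.~(\ref{eq:upper}).

\subsection{The travelling peak}\label{sec:peak}

Now assume (A4). We show that the centre of the spectrum produces an Airy peak of height $t^{-1/3}$. Since $K$ and $N$ are even, $\kappa$ is an even function. For $|E|\le\Delta_K$ we have $d_j(E)\ge\Delta_j$ for $1\le j\le K$. So $\kappa$ and its first three derivatives are $O(1)$ there, and the central core is a symmetric interval $R$ with length of order $\varepsilon$.

There is a constant $\epsilon_0>0$ such that
\begin{equation}\label{eq:min}
\kappa(E)-\kappa(0)\gtrsim E^2\qquad\text{for $E$ in the interior of $\Sigma_K$ with }|E|\le\epsilon_0 .
\end{equation}
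To see this, let $\kappa_{\rm in}$ collect the gaps inside $[-|E|,|E|]$ and let $\kappa_{\rm out}$ be the rest. Evenness and $\kappa_{\rm out}''\gtrsim1$ give $\kappa(E)\ge\kappa_{\rm out}(0)+cE^2$. Each gap inside has $\Delta_j\le|E|$, so $\kappa_{\rm in}(0)\lesssim|E|^3\sum_jQ_j\gamma_j^2\Delta_j^{-5}\lesssim|E|^3$. This proves Eq.~(\ref{eq:min}).

Fix a smooth $\chi$ supported in $(-\epsilon_0,\epsilon_0)$ and equal to one near zero. Choose $x=\lfloor t/\kappa(0)\rfloor$, which is of order $t$. We have $\Phi_-'\ge t$ everywhere. The cores other than $R$ lie in $|E|\ge2\Delta_K$, and there $\Phi_+'\gtrsim t\Delta_K^2$ on the support of $\chi$, by Eq.~(\ref{eq:min}). The first derivative test and Eq.~(\ref{eq:crude}) bound all these contributions by $t^{-1+o(1)}$. In Eq.~(\ref{eq:outside}) only the integral of $e^{i\Phi_+}\cA$ over $R$ remains.

By Eq.~(\ref{eq:F}), $|\cA(0)|$ is bounded above and below, and we know that $\log|\cA|$ varies by $o(1)$ on $R$. We now check the same for $\arg\cA$. For $\mu\in\Gamma_j$ with $1\le j\le K$, Eq.~(\ref{eq:tail}) gives $\omega_\mu(R)\lesssim Q_j\gamma_j/\Delta_j$. Equation~(\ref{eq:pole}) below, at the point $z=0\in\Sigma$, gives
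\[
\int\log\frac1{|E|}\,d\omega_\mu(E)=\log\frac1{|\mu|}+\cL(\mu)\lesssim\log2j .
\]
The integrand is non-negative, so also $\omega_\mu(R)\lesssim\log(2j)/\log t$. The geometric mean of the two bounds is summable in $j$. Hence $\arg\cA$ varies by $O((\log t)^{-1/2})$ on $R$. Van der Corput's lemma with $p=3$ lets us replace $\cA$ by $\cA(0)$, with an error $o(t^{-1/3})$.

Put $E=\eta u$ with $\eta=(x\kappa''(0)/2)^{-1/3}$, which is of order $t^{-1/3}$. Since $\Phi_+'(0)=O(1)$ and $\Phi_+''(0)=0$, Taylor's theorem gives $\Phi_+(E)-\Phi_+(0)=u^3/3+o(1)$ for bounded $u$. On $R$ we have $|\Phi_+''|\gtrsim x|E|$, so the region $|u|>u_0$ contributes $O(\eta u_0^{-1/2})$. Letting $t$ and then $u_0$ grow,
\[
\int_Re^{i\Phi_+}\cA\,dE=\eta\,\cA(0)e^{i\Phi_+(0)}\big[2\pi\operatorname{Ai}(0)+o(1)\big].
\]
As $\operatorname{Ai}(0)\ne0$, Eq.~(\ref{eq:osc}) yields $|\langle n+x|\chi(M)e^{-itM}|n\rangle|\gtrsim t^{-1/3}$.

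Finally write $\chi(M)=\int\hat\chi(s)e^{isM}ds$. By Sec.~\ref{sec:early}, the absolute row sums of $\chi(M)$ are $\lesssim\int|\hat\chi(s)|(1+|s|)\,ds\lesssim1$. The matrix element above is therefore $\lesssim\sup_m|a_{m,n}(t)|$. This gives Eq.~(\ref{eq:lower}) and completes the proof of Theorem~\ref{thm}.

\subsection{Finite chains}\label{sec:finite}

We return to the original units of the AA model, where $\|M\|\le2$, and let constants depend on $\lambda,\sigma$. Theorem~\ref{thm} and Eq.~(\ref{eq:cone}) show that $\int|a_{m,n}|^4dt\lesssim(1+|m-n|)^{-1/4}$. On the infinite chain, in every state,
\begin{equation}\label{eq:avg}
\frac1T\int_0^TC_{m,n}(t)^2\,dt\lesssim\frac{1}{(1+|m-n|)^{1/4}\,T}.
\end{equation}

Now take an open chain of $L$ sites, with amplitudes $a^L_{m,n}$, and let $m,n$ be at distance at least $\ell\ge1$ from both ends. The first $\ell$ powers of the finite and infinite matrices agree on $|m\rangle$ and on $|n\rangle$. As in Eq.~(\ref{eq:cone}), the evolved states differ by $O((e/3)^\ell)$ for $|t|\le S=\ell/6$. The pointwise upper bound thus holds up to time $S$.

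For longer times we use the classical majorant argument~\cite{Montgomery}. In terms of the real eigenvectors $u_k$ and eigenvalues $\epsilon_k$,
\[
a^L_{m,n}(t)=\sum_ku_k(m)u_k(n)e^{i\epsilon_kt}.
\]
Its coefficients are bounded in modulus by the non-negative coefficients of $\bar a=\frac12(a^L_{m,m}+a^L_{n,n})$. The function $\Lambda(t)=\max(0,1-|t|/S)$ has a non-negative Fourier transform. Expanding the fourth power and comparing term by term gives, for every $t_1$,
\[
\int\Lambda(t-t_1)|a^L_{m,n}(t)|^4dt\le\int\Lambda(t)|\bar a(t)|^4dt\lesssim1 .
\]
Cover $[0,T]$ by at most $1+T/S$ intervals of length $S$. Then the average of $|a^L_{m,n}|^4$ over $[0,T]$ is $\lesssim1/T+1/\ell$.

Reference~\cite{RS} considers $g_{m,n}=\big(|a^L_{m,n}|^2-\overline{|a^L_{m,n}|^2}\big)^2$, where the bar denotes the infinite time average. By Jensen's inequality $g_{m,n}\le|a^L_{m,n}|^4+\overline{|a^L_{m,n}|^4}$. Hence, for all $T>0$ and in every state,
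\begin{equation}\label{eq:finite}
\frac1T\int_0^T\big[g_{m,n}(t)+C_{m,n}(t)^2\big]dt\lesssim\frac1T+\frac1\ell .
\end{equation}
This replaces the numerically evaluated bound of Ref.~\cite{RS} by a proven rate. The majorant step needs only diagonal amplitudes, so Ref.~\cite{WZ} could also supply its input. At $T=\infty$, Ref.~\cite{RS} finds the smaller value $O(L^{-2})$, but assumes non-degenerate energy differences and uniformly delocalized eigenvectors. Equation~(\ref{eq:finite}) assumes neither.

\section{Conclusion}

Throughout the extended phase of the AA model, the density OTOC equilibrates to zero at all sites at once, in every state. Its largest value in a thermal state decays with the clean-chain exponent $2/3$, although the spectrum is a Cantor set for $\lambda>0$. In particular, the faster fixed-site decay of Ref.~\cite{WZ} cannot hold uniformly in space.

Our upper and lower bounds differ by the factor $4^{\log^*t}$. It enters only through Lemma~\ref{lem:count}, which allows a small gap to fall on a caustic and split it in two, repeatedly and at ever finer scales. We do not know whether this factor can be removed. We have also not tracked the constants as $\lambda\to1$, and the critical point is not covered. Some arithmetic condition is necessary, since every power-law decay can fail for Liouville frequencies~\cite{WZ}.

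\appendix

\section{Calculating the OTOC}\label{app:otoc}

Let $p$ and $p'$ be the single-particle projectors onto $e^{itM}|m\rangle$ and $|n\rangle$. Commutators of quadratic operators follow those of their matrices. So $i[\hat A(t),\hat B]$ is the quadratic operator with matrix $4i[p,p']$.

The matrix $i[p,p']$ is Hermitian and traceless, with rank at most two. Its square has trace $2|a|^2(1-|a|^2)$, where $a=a_{m,n}(t)$. Its eigenvalues on a two-dimensional subspace are therefore $\pm|a|\sqrt{1-|a|^2}$. Let $\hat n_\pm$ be the number operators of the two orthonormal eigenmodes. Then
\[
i[\hat A(t),\hat B]=4|a|\sqrt{1-|a|^2}\,(\hat n_+-\hat n_-),
\]
and squaring gives Eq.~(\ref{eq:identity}) with $\hat\Pi=(\hat n_+-\hat n_-)^2$.

In a thermal state Wick's theorem gives $\langle\hat n_+\hat n_-\rangle\le\langle\hat n_+\rangle\langle\hat n_-\rangle$. Hence
\[
\langle\hat\Pi\rangle\ge\langle\hat n_+\rangle(1-\langle\hat n_-\rangle)+(1-\langle\hat n_+\rangle)\langle\hat n_-\rangle .
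\]
Since $\|M\|\le2$ in the original units, both $\langle\hat n_-\rangle$ and $1-\langle\hat n_-\rangle$ are at least $(1+e^{2\beta})^{-1}$. The same bound follows for $\langle\hat\Pi\rangle$.

\section{Finite-gap approximation}\label{app:approx}

We prove Lemma~\ref{lem:approx}; related approximation results appear in Refs.~\cite{SY,PR}. We use the following standard facts~\cite{Craig,Teschl}. For a reflectionless matrix,
\begin{equation}\label{eq:product}
G_{n,n}(z)=\frac{-1}{\sqrt{z^2-1}}\prod_{j\ge1}\frac{z-\mu_j(n)}{\sqrt{(z-E_j^-)(z-E_j^+)}},\qquad\mu_j(n)\in\overline{\Gamma_j}.
\end{equation}
Moreover,
\begin{equation}\label{eq:Y}
Y(z):=-\frac1{G_{0,0}(z)}=z-M_{0,0}+\int\frac{d\nu_+(E)+d\nu_-(E)}{E-z}.
\end{equation}
Here $\nu_\pm$ are the spectral measures of the two half-chains, multiplied by $M_{0,\pm1}^2$. Together with $M_{0,0}$ they determine $M$. By (A1) they have equal densities on $\Sigma$. A pole $\mu_j(0)$ inside a gap is an atom of exactly one of them.

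Conversely, take a finite-gap set, any points $\mu_j$ in the closed gaps, and any assignment of the poles to the two sides. These rules then define a reflectionless matrix whose spectrum is that set and is purely absolutely continuous (Chapter 8 of Ref.~\cite{Teschl}).

Define $Y_N$ by keeping the factors $j\le N$ in Eq.~(\ref{eq:product}). Split its measure into $\nu^N_\pm$ by halving the density and assigning each pole to the same side as for $M$. This defines $M^{(N)}$.

The total density is $\pi^{-1}|Y_N|\le P_N^{1/2}$ on $\Sigma_N$ and zero elsewhere. It is bounded in $L^{3/2}$ by Eq.~(\ref{eq:Lp}). It converges almost everywhere, because almost every $E$ lies in only finitely many $U_j$. Hence it converges in $L^1$. The mass at $\mu_j(0)$ converges, and it is $\lesssim Q_j\gamma_j$ by (G1) and (G2). So $\nu^N_++\nu^N_-$ converges in total variation, to a measure with no singular part on $\Sigma$.

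Since $Y_N\to Y$ in the upper half-plane, this limit is $\nu_++\nu_-$, and $M^{(N)}_{0,0}\to M_{0,0}$. The splitting rules then give $\nu^N_\pm\to\nu_\pm$. Each entry of a half-chain is a continuous function of finitely many moments, so all entries converge.

\section{Bounding the Green's function of the spectrum}\label{app:pot}

We prove Lemma~\ref{lem:pot}. For a finite-gap set there are points $e_i\in\Gamma_i$ such that, for real $s\notin\Sigma$,
\[
|\cL'(s)|=|s^2-1|^{-1/2}\prod_{i\ge1}\frac{|s-e_i|}{|(s-E_i^-)(s-E_i^+)|^{1/2}} .
\]
Let $s\in\Gamma_j$. By (A3), $s\notin U_i$ for $i>j$. So by (G1) and (G2) the factors from the other gaps have product $\lesssim Q_j$. The factor from $\Gamma_j$ is $\lesssim\sqrt{\gamma_j/u}$. Integrating from the nearest edge gives the upper bound.

Since $\Sigma\subset[-1,1]$, the function $\cL$ dominates the Green's function of $[-1,1]$. Therefore
\begin{equation}\label{eq:free}
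\cosh\cL(z)\ge|z|,\qquad\sinh\cL(z)\ge|\Im z|.
\end{equation}
The first inequality is the lower bound for $j=0$. For $j\ge1$, consider the disc $|z|<2$ slit along $\mathbb R\setminus\Gamma_j$. There $\frac13\Re\sqrt{(z-E_j^-)(E_j^+-z)}$ is harmonic. It vanishes on the slits, and it is at most $1<\cL$ on the circle. By the maximum principle it is at most $\cL$ everywhere, which is the lower bound.

For Eq.~(\ref{eq:tail}) we use a barrier, in the spirit of Ref.~\cite{Benedicks}:
\[
v(z)=\rho^{-2}\,\Re\,(z-\mu)^2+4\cL(z)/\rho .
\]
It is harmonic off $\Sigma$ and non-negative on $\Sigma$. On the circle $|z-\mu|=\rho$, with $y=\Im z$, Eq.~(\ref{eq:free}) gives $\cL\ge|y|/2$. Thus $v\ge1-2y^2/\rho^2+2|y|/\rho\ge1$ there. By the maximum principle, $v(z)$ dominates $\omega_z(\{|E-\mu|\ge\rho\})$ inside the circle. At $z=\mu$ this gives the bound $4\cL(\mu)/\rho\lesssim Q_j\gamma_j/\rho$.

\section{The off-diagonal Green's function}\label{app:green}

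We prove Lemma~\ref{lem:green}. Let $\psi_\pm$ be the solutions of $M\psi=z\psi$ that decay at $\pm\infty$. For $m\ge n$, $G_{m,n}$ is $\psi_+(m)\psi_-(n)$ divided by the Wronskian. Put
\[
\mathcal R=\frac{G_{m,n}^2}{G_{m,m}G_{n,n}}=\frac{\psi_+(m)\psi_-(n)}{\psi_+(n)\psi_-(m)} .
\]
For a finite-gap reflectionless matrix, $\mathcal R$ is meromorphic on the two-sheeted surface branched at the band edges. Also $\psi_-$ is proportional to $\overline{\psi_+}$ on $\Sigma$~\cite{Teschl}. So $|\mathcal R|=1$ on $\Sigma$, edges included.

At infinity $\mathcal R$ has a zero of order $2x$. Off $\Sigma$, the function $G_{n,n}$ vanishes only at those $\mu_j=\mu_j(n)$ that lie inside gaps. These zeros are simple, because $G_{n,n}$ has positive derivative in a gap. At each of them exactly one of $\psi_\pm(n)$ vanishes, simply. The same holds for $m$, with $\mu_j'=\mu_j(m)$.

Let $\cL(z,\mu)$ be the Green's function of the complement of $\Sigma$ with pole at $\mu$. It has the standard representation
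\begin{equation}\label{eq:pole}
\cL(z,\mu)=\int\log|z-E|\,d\omega_\mu(E)-\log|z-\mu|+\cL(\mu).
\end{equation}
For suitable signs,
\[
-\log|\mathcal R(z)|=2x\cL(z)+\sum_j\big[s_j\cL(z,\mu_j)+s_j'\cL(z,\mu_j')\big],
\]
since the difference of the two sides is harmonic off $\Sigma$, including at infinity, and vanishes on $\Sigma$.

In the upper half-plane, $\cL$ is the Poisson integral of its boundary values, so $\cL=\Im\, k$. By Eq.~(\ref{eq:pole}), $\cL(z,\mu)$ is the imaginary part of
\[
i\Big[\int\log(z-E)\,d\omega_\mu(E)-\log(z-\mu)+\cL(\mu)\Big],
\]
whose boundary value on $\Sigma$ is $h_\mu$. Hence $\log\mathcal R=i\big[2xk+\sum_j(s_jh_{\mu_j}+s_j'h_{\mu_j'})\big]$, up to one imaginary constant.

The functions $G_{n,n}$ and $G_{m,m}$ have arguments in $(0,\pi)$ in the upper half-plane, equal to $\pi/2$ on every band. Their moduli are given by Eq.~(\ref{eq:product}). Taking the square root of $\mathcal R\,G_{m,m}G_{n,n}$ in the upper half-plane and passing to the boundary gives Eq.~(\ref{eq:green}), with the same $\theta$ on all bands.

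\end{document}
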